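\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage{xspace}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\MIST}{\textsc{MIST}\xspace}
\newcommand{\pIST}{\textsc{$p$-IST}\xspace}
\newcommand{\MISTlong}{\textsc{Maximum Internal Spanning Tree}\xspace}
\newcommand{\opt}{\mathsf{opt}}

\title{A Short Proof of the Linear Vertex Kernel for\\
Maximum Internal Spanning Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, elementary proof that \MISTlong, with the number $k$ of
internal vertices as the parameter, has a kernel on $2k$ vertices. This
contains the $3k$-vertex kernel of Fomin, Gaspers, Saurabh and Thomass\'e,
which was proved with hypertrees, and its improvement by Li, Cao, Chen and
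Wang, which adds a local search to that proof. Our argument uses only
depth-first search, a maximum bipartite matching and reachability in a
digraph. The only reduction is the deletion of a vertex, so the kernel of a
connected graph is an induced subgraph and $k$ never changes.
\end{abstract}

\section{Introduction}

The \MISTlong problem (\MIST) asks for a spanning tree of a given graph $G$ in
which as many vertices as possible are internal, that is, have degree at least
two. It is NP-hard, since a spanning tree with just two leaves is a Hamiltonian
path. In the parameterized version, \pIST, the input also contains an integer
$k\ge 0$, and the question is whether some spanning tree has at least $k$
internal vertices. A \emph{$p(k)$-vertex kernel} is a polynomial time algorithm
that turns an instance $(G,k)$ into an equivalent one with at most $p(k)$
vertices.

The first kernels for \pIST, with $O(k^3)$ and then $O(k^2)$ vertices, are due
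to Prieto and Sloper~\cite{PS03,PS05}, who reduce the graph along a large
independent set. Fomin, Gaspers, Saurabh and Thomass\'e~\cite{FGST13} obtained
a $3k$-vertex kernel. They find their reducible structure by an induction that
alternates between the expansion lemma~\cite{Thomasse10} and a min-max theorem
on hypertrees~\cite{FKKriesell03}. They then shrink a hypertree to a tree by a
theorem of Lov\'asz~\cite{Lovasz70}, and repair this tree by edge exchanges.
Li, Cao, Chen and Wang~\cite{LCCW17} lowered the bound to $2k$. They keep the
reduction of~\cite{FGST13} as a black box, and show that it applies more often
by analyzing locally optimal spanning trees. To our knowledge, $2k$ remains the
best bound; it is the one used in the recent paper~\cite{GMS26}.

We prove the $2k$ bound, and with it the theorem of~\cite{FGST13}, from first
principles. Given an independent set $I$, we let every other vertex choose up
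to two private neighbors in $I$. Shortest paths in an associated digraph then
define a forest. Either this forest extends to a spanning tree with at least
$|I|$ internal vertices, or it exhibits a vertex that can be deleted. This one
construction replaces the hypertree theory, the induction and the edge
exchanges of~\cite{FGST13}, as well as the local search of~\cite{LCCW17}.

Several ideas come from earlier work. The outline of the algorithm, including
the use of depth-first search, is that of~\cite{FGST13}. Our reducing trees are
a variant of the trees used there, and Lemma~\ref{lem:delete} rests on the same
idea of inserting such a tree into an optimal solution, with a shorter proof.
Matching into two copies of a set and following alternating paths is the usual
way to prove the expansion lemma. The resulting stars are also used
in~\cite{FGST13}, and by Hanaka and Kobayashi~\cite{HK23} for the problem with
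prescribed internal vertices. The link between reachability and hypertrees is
familiar from the hypergraph orientations of Frank, Kir\'aly and
Kir\'aly~\cite{FKKiraly03}. None of these results is needed in our proof of
the kernel.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:kernel} states
the main combinatorial lemma and derives the kernel from it. The lemma is
proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs}

Graphs are finite and simple. For a graph $G=(V,E)$ we write $n=|V|$, and
$N(v)$ is the set of neighbors of $v$ in $G$. If $G$ is connected, $\opt(G)$ is
the largest number of internal vertices in one of its spanning trees. We use
two textbook facts about connected graphs. Every forest in $G$ extends to a
spanning tree. Every edge of $G$ joins a vertex to one of its ancestors in a
depth-first search (DFS) tree, so the childless vertices of such a tree are
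independent in $G$.

\subsection{Assignments}

Let $I$ be an independent set and $C=V\setminus I$. An \emph{assignment} gives
each $s\in C$ at most two of its neighbors in $I$, called the \emph{mates} of
$s$, so that no vertex of $I$ is given twice. It is \emph{maximum} if the total
number of mates is as large as possible. A maximum assignment can be computed
in polynomial time, as a maximum bipartite matching between $I$ and two copies
of $C$.

\section{Kernelization Algorithm}\label{sec:kernel}

Let $G=(V,E)$ be connected. A tree $R\subseteq G$, with its vertex set
partitioned into $S$ and $L$, is \emph{reducing} if
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(i)] $N(v)\subseteq S$ for every $v\in L$,
\item[(ii)] $R$ has at least $2|S|-1$ internal vertices, and
\item[(iii)] some $r\in S$ is adjacent in $R$ to two distinct leaves
$x,y\in L$ of $R$.
\end{itemize}
We call $x$ the \emph{spare leaf} of $R$. The algorithm is driven by the
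following lemma, whose proof is in Section~\ref{sec:proof}.

\begin{lemma}\label{lem:main}
Given a connected graph $G$ with $n\ge 3$ and an independent set $I$, one can
find in polynomial time either a reducing tree or a spanning tree with at least
$|I|$ internal vertices.
\end{lemma}

On input $(G,k)$, the algorithm applies three rules in order.

\begin{description}
\item[Rule 1] If $n\le 2k$, return $(G,k)$.

\item[Rule 2] Compute a DFS tree of $G$, and return it if it has at least $k$
internal vertices. Otherwise, let $I$ be the set of its childless vertices.

\item[Rule 3 (reduction)] Apply Lemma~\ref{lem:main} to $I$. If the outcome is
a spanning tree with at least $|I|$ internal vertices, return it. Otherwise,
delete the spare leaf of the reducing tree from $G$, and start again from
Rule~1 with the same $k$.
\end{description}

The next lemma justifies the deletion.

\begin{lemma}\label{lem:delete}
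If $n\ge 4$ and $x$ is the spare leaf of a reducing tree $R$, then $G-x$ is
connected and $\opt(G-x)=\opt(G)$.
\end{lemma}

\begin{proof}
Let $T$ be an optimal spanning tree of $G$, and root both $T$ and $R$ at $r$.
Put $U=V\setminus(S\cup L)$; by (i), no edge of $G$ joins $U$ to $L$. Let $T'$
consist of $R$ together with the edge from each vertex of $U$ to its parent in
$T$. Following these edges from any vertex of $U$ leads to $R$, so $T'$ is
connected. It has $n-1$ edges, and hence is a spanning tree.

Let $W$ be the set of vertices of $U$ that have a child in $U$ in the tree $T$.
An internal vertex of $T$ outside $S$ has a child, which by (i) is not in $L$.
So this vertex either belongs to $W$, or is the parent of one of the $|S|-1$
vertices of $S\setminus\{r\}$. Therefore
\[
\opt(G)\le |S|+|W|+(|S|-1).
\]
The vertices of $W$ are internal in $T'$, and so are the internal vertices of
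$R$. By (ii), $T'$ is optimal as well.

In $T'$, the vertices $x$ and $y$ are still leaves adjacent to $r$. Since
$n\ge 4$, the vertex $r$ has a third neighbor in $T'$. Thus $T'-x$ is a
spanning tree of $G-x$ with the same internal vertices as $T'$, and
$\opt(G-x)\ge\opt(G)$. Conversely, adding the edge $rx$ to a spanning tree of
$G-x$ gives a spanning tree of $G$ and loses no internal vertex.
\end{proof}

\begin{theorem}\label{thm:kernel}
Given a connected graph $G$ and an integer $k\ge 0$, one can find in polynomial
time either a spanning tree of $G$ with at least $k$ internal vertices, or a
connected induced subgraph $G_R$ with at most $2k$ vertices and
$\opt(G_R)=\opt(G)$. In particular, \pIST has a $2k$-vertex kernel, and hence a
$3k$-vertex kernel.
\end{theorem}

\begin{proof}
Whenever Rule~3 is reached, $n>2k$ and the DFS tree has fewer than $k$ internal
vertices. Then $k\ge 1$ and $n\ge 3$. So the tree has an internal vertex, which
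gives $k\ge 2$ and $n\ge 5$. The set $I$ is independent, and both lemmas apply.
Every vertex outside $I$ is internal or is the root, so $|I|\ge n-k>k$.

Consequently, any tree returned by Rule~2 or Rule~3 has at least $k$ internal
vertices. It becomes a solution for the input graph when the deleted vertices
are attached as leaves, in reverse order of deletion. By
Lemma~\ref{lem:delete}, a graph returned by Rule~1 is as claimed. There are at
most $n$ rounds, each taking polynomial time.

Finally, a disconnected input to \pIST has no spanning tree. It can be replaced
by two isolated vertices, or by the graph with no vertices if $k=0$.
\end{proof}

Nederlof~\cite{Nederlof13} solves \MIST in time $2^n n^{O(1)}$. Running his
algorithm on $G_R$ recovers the following result of~\cite{LCCW17}.

\begin{corollary}
There is an algorithm for \pIST with running time $4^k\cdot n^{O(1)}$.
\end{corollary}

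\section{Proof of Lemma~\ref{lem:main}}\label{sec:proof}

Let $C=V\setminus I$ and fix a maximum assignment. Call a vertex of $C$
\emph{full} if it has two mates. The \emph{star} of $s\in C$ consists of $s$,
its mates, and the edges from $s$ to them; different stars are disjoint. Define
a digraph $D$ on $C$, with an arc $s\to t$ whenever $t\ne s$ and some mate of
$s$ is adjacent to $t$. Reachability always refers to $D$, and every vertex
reaches itself.

Suppose that $Z\subseteq X\subseteq C$, that no arc leaves $X$, and that every
vertex of $X\setminus Z$ is full and reaches $Z$. For $s\in X\setminus Z$, let
$p(s)$ be the vertex following $s$ on a shortest directed path to $Z$, and let
$a_s$ be a mate of $s$ adjacent to $p(s)$. Let $F(X,Z)$ be the subgraph of $G$
formed by the stars of the vertices of $X$ and the edges $a_s\,p(s)$ for
$s\in X\setminus Z$. Contracting the stars leaves just the edges $s\,p(s)$,
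and each $p(s)$ is closer to $Z$ than $s$ is. Hence
\begin{equation}\label{eq:forest}
\parbox{0.8\textwidth}{$F(X,Z)$ is a forest with $|Z|$ components, in which
$s$ and $a_s$ are internal for every $s\in X\setminus Z$.}
\tag{$*$}
\end{equation}

\paragraph{Case 1: some vertex of $C$ reaches only full vertices.}
Among such vertices choose $r$ so that the set $S$ of vertices it reaches is
smallest. No arc leaves $S$. Each $s\in S$ therefore reaches a subset of $S$,
which by minimality is all of $S$; in particular, $s$ reaches $r$. So
$R=F(S,\{r\})$ is defined, and by~\eqref{eq:forest} it is a tree. Its vertex
set is $S\cup L$, where $L$ is the set of mates of vertices of $S$.

This tree is reducing. Condition (i) holds because $I$ is independent and no
arc leaves $S$. The two mates of $r$ are leaves of $R$, which gives (iii).
Finally, $r$ and the $2(|S|-1)$ vertices listed in~\eqref{eq:forest} are
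internal, which gives (ii).

\paragraph{Case 2: every vertex of $C$ reaches a vertex that is not full.}
Let $Z$ be the set of vertices of $C$ that are not full, so that $F(C,Z)$ is
defined. We claim that every $u\in I$ is a mate. If not, give $u$ to one of its
neighbors $s\in C$. As long as the current vertex $s$ is outside $Z$, pass
$a_s$ from $s$ to $p(s)$ and continue with $p(s)$. This ends in $Z$, at a
vertex that has room for one more mate. The result is a larger assignment, a
contradiction.

Extend $F(C,Z)$ to a spanning tree $T$ of $G$. Each star contains at least as
many internal vertices of $T$ as it contains mates. For a star with two mates
this follows from~\eqref{eq:forest}. A star with one mate is an edge of $T$,
and one of its ends is internal because $n\ge 3$. Summing over all stars, $T$
has at least $|I|$ internal vertices.

\medskip
Both cases need only the maximum assignment and searches in $D$ and $G$, so
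they take polynomial time. This proves Lemma~\ref{lem:main}.\qed

\section{Conclusion}

We have derived the $2k$-vertex kernel for \pIST from a single forest
construction. For the $3k$ bound alone, even the last count in Case~2 can be
omitted. Indeed, if $n>3k$ in Rule~3, then $|I|>2k\ge 2|C|$, so some vertex of
$I$ is not a mate and Case~2 cannot occur.

Reducing trees alone cannot give a factor below $2$. By (ii) and (iii), every
reducing tree has $|L|>|S|$, so by (i) a graph with a perfect matching contains
none. Attaching a pendant vertex to each vertex of a connected graph on at
least two vertices gives such a graph $G$, with $n=2\,\opt(G)$. Does a further
rule lead to a kernel with $(2-\varepsilon)k$ vertices for some
$\varepsilon>0$?

\end{document}
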